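# Sublinear end-to-end complexity for the vacuum persistence amplitude of the Schwinger model

Claude

*Autonomous unpublished manuscript*

## Abstract

The lattice Schwinger model is a standard test case for quantum simulation, and its vacuum persistence amplitude serves as an end-to-end benchmark. For $N$ sites, dimensionless time $\tau$ and additive error $\varepsilon$, Sakamoto et al. estimate this amplitude with $\widetilde O(N^4\tau/\varepsilon)$ T gates, and the best known simulation algorithms give $\widetilde O(N\tau/\varepsilon)$. We prove that the amplitude of a long chain is determined by those of a short chain and a small ring. For $N\ge\tau$, this gives an algorithm with $\widetilde O(\sqrt N\,\tau^{3/2}/\varepsilon)$ T gates on $\widetilde O(\tau)$ qubits, valid at every coupling and every time. At fixed couplings, its cost averaged over the evolution time is only polylogarithmic in $N$. As a subroutine, we implement the full time evolution with $\widetilde O(N\tau)$ T gates and logarithmically many ancilla qubits. For the benchmark $N=128$, $t/2a=10$, $\varepsilon=0.01$, a separate explicit circuit lowers the T count from $1.72\times10^{13}$ to at most $6.2\times10^{10}$.

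## 1 Introduction

The real-time dynamics of gauge theories is difficult for Monte Carlo methods because of the sign problem. Quantum electrodynamics in $1+1$ dimensions, the Schwinger model [1], is the usual first target for quantum algorithms. These algorithms use one of two Hamiltonian formulations.

The first stores the electric field in a register on every link. Shaw et al. [2] analyzed product formulas in this setting. Tong et al. [3] reached $\widetilde O(Nt)$ gates by combining the interaction picture [4] with the block decomposition of Haah et al. [5]. Explicit circuits and optimized constants followed [6, 7].

The second eliminates the field by Gauss's law. This leaves $N$ qubits with all-to-all interactions. Product formulas of order $p$ then cost $O(N^{4+1/p}t^{1+1/p}/\varepsilon^{1/p})$ gates [8], unless the interaction is truncated on the grounds of screening [9]. Sakamoto et al. [10] reduced the cost to $\widetilde O(N^4t)$ by a block-encoding, and counted all T gates needed to estimate the vacuum persistence amplitude.

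To our knowledge, the best bound for that task is $\widetilde O(Nt/\varepsilon)$, obtained from Ref. [3] and amplitude estimation. Better general-purpose simulation cannot improve it much. The spacetime volume is essentially a lower bound for general time-dependent lattice Hamiltonians [5], and recent progress concerns logarithmic factors [11].

In this work we go below the spacetime volume. We write the amplitude as a matrix element of a power of a transfer matrix whose *trace norm* is at most one. High powers of such a matrix are determined by a low power and its trace, with no assumption on a spectral gap. The trace is an amplitude on a small ring, and estimating its modulus to the required precision takes only $\widetilde O(\sqrt{N/\tau}/\varepsilon)$ calls to the ring circuit.

Several ingredients come from earlier work. The two-layer decomposition is due to Osborne [12] and Haah et al. [5], and its use in the interaction picture of the electric term follows Ref. [3]. Transfer matrices for return amplitudes appear in classical numerics [13]. Power methods for transfer matrices have been used in variational quantum algorithms [14]. Subsystem echoes have been studied as substitutes for the global amplitude [15]. Classical algorithms for shallow circuits exploit the related fact that a large output probability forces most regions to be close to the target [16]. Our contributions are a gap-free error bound that is uniform in the length of the chain, the resulting sublinear algorithm, and circuits that need no link registers.

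Section 2 fixes notation and recalls two known algorithms. Section 3 decomposes the dynamics and derives the finite-size formula. Section 4 gives the end-to-end costs and compares them with earlier work, and Section 5 concludes. The appendices contain the proofs.

## 2 Preliminaries

### 2.1 Schwinger model

#### 2.1.1 Hamiltonian and qubit description

Let $N$ be even, $w>0$, $J,m\ge0$ and $\theta\in[0,2\pi]$. In terms of the lattice spacing $a$ and the charge $g$, we have $w=1/2a$ and $J=g^2a/2$. Define

$$q_n=\frac{Z_n+(-1)^n}{2},\qquad L_n=\sum_{i=0}^n q_i,\qquad E_n=L_n+\frac{\theta}{2\pi},\qquad h_n=\frac w2(X_nX_{n+1}+Y_nY_{n+1}),$$

with $L_{-1}=0$. Up to an additive constant, the Hamiltonian of Ref. [10] is

$$H=K+D,\qquad K=\sum_{n=0}^{N-2}h_n,\qquad D=J\sum_{n=0}^{N-2}E_n^2+m\sum_{n=0}^{N-1}(-1)^nq_n. \tag{1}$$

Bond $n$ joins sites $n$ and $n+1$. The term $h_n$ has norm $w$, changes the flux $L_n$ by $\pm1$, and commutes with every other $L_{n'}$. Summation by parts gives

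$$D=\sum_{n=0}^{N-2}D_n-mL_{N-1},\qquad D_n=JE_n^2+2m(-1)^nL_n, \tag{2}$$

where the total charge $L_{N-1}$ is conserved.

#### 2.1.2 Vacuum persistence amplitude

The state $|\mathrm{vac}\rangle=|1010\cdots\rangle$ has $L_n=0$ for all $n$. As in Ref. [10], the task is to estimate the modulus of

$$G_N(t)=\langle\mathrm{vac}|e^{-iHt}|\mathrm{vac}\rangle$$

to additive error $\varepsilon\in(0,1/2)$ with probability at least $0.95$. We set

$$\tau=1+wt,\qquad \lambda=\log\big[N(2+(w+J+m)t)/\varepsilon\big].$$

The notation $\widetilde O$ hides powers of $\lambda$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms.

### 2.2 Hamiltonian simulation

We use the interaction-picture algorithm of Low and Wiebe [4]. Suppose $\|H_0\|\le\alpha_0$, and suppose $H_1$ has a block-encoding with normalization $\alpha_1$ and $n_a$ ancillas. Put $x=(2+(\alpha_0+\alpha_1)t)/\eta$. Then $e^{-i(H_0+H_1)t}$ can be implemented to error $\eta$ with $(1+\alpha_1t)\,\mathrm{polylog}(x)$ calls to the block-encoding and to controlled evolutions under $H_0$. It uses $(1+\alpha_1t)\,n_a\,\mathrm{polylog}(x)$ further gates and $O(n_a+\log x)$ ancillas.

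### 2.3 Amplitude estimation

Suppose $|\langle0|U|0\rangle|=\cos\alpha$ with $\alpha\in[0,\pi/2]$. Amplitude estimation [17], followed by taking a median, returns the *angle* $\alpha$ within $\eta$ with failure probability at most $f$. It makes $O(\eta^{-1}\log(1/f))$ calls to $U$, $U^\dagger$ and the controlled reflection about $|0\rangle$.

## 3 Block decomposition of the Schwinger model dynamics

### 3.1 Result overview

**Result 1 (Simulating the Schwinger model Hamiltonian).** *The unitary $e^{-iHt}$ can be implemented to error $\varepsilon$ on all input states with $\widetilde O(N\tau)$ Clifford+T gates and $O(\lambda)$ ancilla qubits.*

This matches the gate count of Ref. [3] up to logarithms, without link registers or a field cutoff.

Let $W^{(n)}=e^{iDt}e^{-iHt}$ for an isolated chain of $n$ sites, and let $A_n=\langle\mathrm{vac}|W^{(n)}|\mathrm{vac}\rangle$. The vacuum is an eigenstate of $D$, so $|A_n|=|G_n(t)|$. For $\ell$ a positive multiple of 4, define two $\ell$-qubit vectors,

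$$|\chi\rangle=W^{(\ell)\dagger}|\mathrm{vac}\rangle,\qquad |\phi\rangle=\big(W^{(\ell/2)}\otimes W^{(\ell/2)}\big)^\dagger\,\Pi_0\,W^{(\ell)}|\mathrm{vac}\rangle, \tag{3}$$

where $\Pi_0$ projects onto zero flux on the middle bond. The *ring amplitude* is

$$R=\langle\chi|^{\otimes k}\,\mathsf C\,|\phi\rangle^{\otimes k}, \tag{4}$$

where $\mathsf C$ shifts the $k\ell$ qubits cyclically by $\ell/2$ places.

**Result 2 (Finite-size formula).** *Let $k\ge2$ and $j\ge0$ be integers, let $N_0\ge(k+1)\ell$ be even, and let $N=N_0+jk\ell$. For all $t\ge0$,*

$$\big|A_N-A_{N_0}R^{\,j}\big|\le 2^{1-k}+2\xi,\qquad \xi=Ne^{11wt-\ell/2}. \tag{5}$$

The bound does not depend on $J$, $m$ or $\theta$. The rest of this section describes the construction, and Appendix B completes the proofs.

### 3.2 Cutting the chain

Put $h_n(s)=e^{iDs}h_ne^{-iDs}$. By Eq. (2), this equals $e^{iD_ns}h_ne^{-iD_ns}$, which is built from $h_n$ and $L_n$ alone. Therefore

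$$[h_n(s),h_{n'}(s')]=0\qquad\text{for }|n-n'|\ge2. \tag{6}$$

These operators act on many qubits, but they commute like nearest-neighbour terms.

For a set $S$ of bonds, let $W_S(t)$ be the time-ordered evolution generated by $\sum_{n\in S}h_n(s)$. Explicitly,

$$W_S(t)=e^{it\sum_{n\in S}D_n}\,e^{-it\sum_{n\in S}(D_n+h_n)}. \tag{7}$$

It has two properties.

1. $W_S$ commutes with $L_n$ for $n\notin S$, and it factorizes over the maximal intervals of $S$.
2. If $S$ is an interval whose first site is $n_1$, then $W_S$ acts on the sites of that interval, controlled by the incoming flux $L_{n_1-1}$. If $n_1$ is even and this flux is zero, it acts as on an isolated chain.

**Lemma 1 (Cutting a bond).** *Let $S$ contain $P=\{c-\rho,\dots,c+\rho\}$, and put $V_c=W_{P\setminus c}^\dagger W_P$. Then $\|W_S-W_{S\setminus c}V_c\|\le e^{11wt-\rho}$.*

Let $p=\lfloor N/\ell\rfloor-1$. For $i=0,\dots,p$, *patch* $i$ consists of the sites $i\ell,\dots,(i+1)\ell-1$. Its middle bond is $c_i=i\ell+\ell/2-1$. Removing these bonds splits the chain into *cells*: a left cell of $\ell/2$ sites, $p$ bulk cells of $\ell$ sites, and a right cell of $\ell/2+(N\bmod\ell)$ sites. All patches and cells start on even sites.

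Applying Lemma 1 to each $c_i$ with $\rho=\ell/2-1$ gives

$$\|W^{(N)}-\widetilde W\|\le\xi,\qquad \widetilde W=\prod_{\text{cells}}W_{\text{cell}}\;\prod_{i=0}^pV_{c_i}. \tag{8}$$

If $N<\ell$, there is a single cell and no error.

### 3.3 Transfer matrix

Consider $\widetilde A_N=\langle\mathrm{vac}|\widetilde W|\mathrm{vac}\rangle$. No patch contains a bond $i\ell-1$. The flux entering each patch therefore stays zero, and each $V_{c_i}$ acts as on an isolated chain.

The cell evolutions commute with every $L_{c_i}$, and $\langle\mathrm{vac}|$ has $L_{c_i}=0$. We may therefore insert the projectors onto $L_{c_i}=0$ between the two layers. Each cell then also evolves as an isolated chain, and each patch is left in the vector $|\phi\rangle$. Thus

$$\widetilde A_N=\Big(\langle\chi_{\rm left}|\otimes\langle\chi|^{\otimes p}\otimes\langle\chi_{\rm right}|\Big)\Big(|\phi\rangle^{\otimes(p+1)}\otimes|\mathrm{vac}\rangle\Big), \tag{9}$$

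where $\chi_{\rm left}$ and $\chi_{\rm right}$ are defined like $\chi$ for the end cells. The last factor covers the remaining $N\bmod\ell$ sites.

For strings $u,v$ of $\ell/2$ bits, define $\Phi_{uv}=\langle uv|\phi\rangle$, $\Psi_{uv}=\langle\chi|uv\rangle$ and $M=\Psi\Phi$. Contracting Eqs. (9) and (4) gives

$$\widetilde A_N=x^\dagger M^p\,y,\qquad R=\operatorname{tr}M^k,\qquad \|M\|_1\le\|\Psi\|_2\|\Phi\|_2\le1. \tag{10}$$

Here $(x^\dagger)_v=\sum_u\langle\chi_{\rm left}|u\rangle\Phi_{uv}$ and $y_v=\langle\chi_{\rm right}|v,\mathrm{vac}\rangle$. Both vectors have norm at most one, and they depend on $N$ only through $N\bmod\ell$.

The matrix $M$ need not be normal or diagonalizable. The trace-norm bound is all that we use.

**Lemma 2 (Powers of a matrix of trace norm at most one).** *If $\|M\|_1\le1$ and $k\ge2$, then for every $j\ge0$,*

$$\big\|M^{k(j+1)}-(\operatorname{tr}M^k)^jM^k\big\|\le2^{1-k}.$$

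### 3.4 Full circuit construction

To implement Eq. (8), we keep one *flux register* of $O(\log N)$ qubits, which holds $L_n$ for the current position $n$. Adding $q_{n+1}$ moves it to the right, and subtracting $q_n$ moves it to the left.

To apply a patch or a cell, we move the register to the incoming bond and use it as the control. The operation changes no qubit to its left, so the register remains correct. Moving the register back to $n=-1$ erases it. One register thus replaces all $N-1$ link registers.

## 4 End-to-end resource estimates

### 4.1 Formulae for estimates

The following is our main result. In it, $\tau$, $\lambda$ and $\xi$ are evaluated at $t_{\max}$. For a single time one takes $t_{\max}=t$.

**Result 3 (Estimating the vacuum persistence amplitude).** *There is an algorithm that, for every $t\in[0,t_{\max}]$, estimates $|G_N(t)|$ within $\varepsilon$ with probability at least $0.95$.*

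*(a) It uses $\widetilde O(\min\{N,\tau\})$ qubits, and its number of Clifford+T gates is at most*

$$\widetilde O\!\left(\frac{\tau\,\min\{N,\sqrt{N\tau}\}}{\varepsilon}\right).$$

*(b) If $t_{\max}\ge1/w$, its expected gate count, averaged uniformly over $t\in[0,t_{\max}]$, is $\widetilde O(\kappa\tau^2/\varepsilon)$, where $\kappa=1+(J+m)/w$.*

The algorithm has five steps.

1. Set $k=\lceil\log_2(8/\varepsilon)\rceil$. Let $\ell$ be the smallest multiple of 4 with $\ell\ge22wt_{\max}+2\ln(8N^2/\varepsilon)$.
2. If $N<(2k+1)\ell$, estimate $|G_N(t)|$ directly with Result 1 and stop. Otherwise write $N=N_0+jk\ell$ with $(k+1)\ell\le N_0<(2k+1)\ell$.
3. Estimate $|A_{N_0}|$ within $\varepsilon/4$.
4. Write $|R|=\cos\alpha$. For $\eta=1/2,1/4,\dots$, obtain an estimate $\hat\alpha\in[0,\pi/2]$ of accuracy $\eta$. Stop once $\cos^j$ varies by at most $\varepsilon/4$ on $[\hat\alpha-\eta,\hat\alpha+\eta]\cap[0,\pi/2]$.
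5. Output the estimate from step 3 multiplied by $\cos^j\hat\alpha$.

The square root in (a) arises because the slope of $\cos^j\alpha$ is at most $\sqrt j$. Part (b) holds because $\alpha$ is rarely small, so step 4 usually stops early.

For $wt=10$ and $\varepsilon=0.01$, the ring is used only when $N$ is about $6\times10^3$ or more. For smaller lattices we give a product-formula circuit with explicit constants, which also uses the flux register.

**Result 4 (Explicit T count).** *Let $\theta=\pi$, $J>0$ and $N=2^b\ge16$. For integers $r\ge20$ and $\nu\ge1$, put $\delta=t/r$. Choose $\Lambda>0$ and $\Omega$ with*

$$\Lambda^2\ge\frac14+\frac wJ\Big(\frac1{\sqrt2}+\frac1{\sqrt N}\Big)+\frac{w\delta N}2,\qquad \Omega=2J(\Lambda+1)+2m. \tag{11}$$

*Suppose that*

$$\varepsilon_{\rm PF}:=Nt\delta^2\left[\frac{\sqrt2\,w\Omega(w+\Omega)}{12}+\frac{w^3}{4\nu^2}\right]\le0.0038. \tag{12}$$

*Then $|G_N(t)|$ can be estimated within $0.01$ with probability at least $0.95$, using $2N+O(\log N)$ qubits and at most*

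$$512(r+1)\big[8N(7b+\nu-10)+n_{\rm rot}c_{\rm rot}\big] \tag{13}$$

*T gates. Here $n_{\rm rot}=3b-4+(2\nu+2)(b+1)$ and $c_{\rm rot}=4\lceil\log_2(512000\,(r+1)\,n_{\rm rot})\rceil+11$.*

### 4.2 End-to-end T counts with realistic parameters

We take the parameters of Ref. [10]: $w=2.5$, $J=m=0.1$ and $\theta=\pi$. We choose $\nu=4$ and $r=\lceil5.6\sqrt N(wt)^{3/2}\rceil$.

For $16\le N\le256$ and $wt\ge1$, the lower bound on $\Lambda^2$ in Eq. (11) is at most $17.93+25/\sqrt N+0.09\sqrt N<25$. We may therefore take $\Lambda=5$ and $\Omega=1.4$. The bracket in Eq. (12) is then below $1.853$, and $Nt\delta^2\le1/490$, so the condition holds.

**Table 1.** T counts from Eq. (13), rounded up. The values of Ref. [10] are in parentheses.

| $N$ | $wt=1$ | $wt=10$ | $wt=100$ |
|---|---|---|---|
| 16 | $1.3\times10^{8}$ ($9.11\times10^{9}$) | $4.3\times10^{9}$ ($7.77\times10^{10}$) | $1.5\times10^{11}$ ($8.25\times10^{11}$) |
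| 32 | $2.9\times10^{8}$ ($3.00\times10^{10}$) | $9.5\times10^{9}$ ($3.25\times10^{11}$) | $3.3\times10^{11}$ ($3.83\times10^{12}$) |
| 64 | $7.1\times10^{8}$ ($1.88\times10^{11}$) | $2.3\times10^{10}$ ($2.19\times10^{12}$) | $7.6\times10^{11}$ ($2.54\times10^{13}$) |
| 128 | $2.0\times10^{9}$ ($1.60\times10^{12}$) | $6.2\times10^{10}$ ($1.72\times10^{13}$) | $2.0\times10^{12}$ ($1.97\times10^{14}$) |
| 256 | $5.6\times10^{9}$ ($1.41\times10^{13}$) | $1.8\times10^{11}$ ($1.61\times10^{14}$) | $5.7\times10^{12}$ ($1.82\times10^{15}$) |

For example, $N=128$ and $wt=10$ give $r=2004$, $n_{\rm rot}=97$ and $c_{\rm rot}=159$. The total is $512\cdot2005\cdot59455$. At a T-gate rate of 1 MHz this takes about 17 hours, compared with 200 days in Ref. [10]. Our counts are worst-case bounds, whereas those of Ref. [10] rely on an empirical average query count.

### 4.3 Comparison with previous work

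**Table 2.** Cost of estimating $|G_N(t)|$ at fixed couplings for $N\ge\tau$. Earlier simulation algorithms are combined with amplitude estimation.

| Method | T gates | Qubits |
|---|---|---|
| Sakamoto et al. [10] | $\widetilde O(N^4\tau/\varepsilon)$ | $\widetilde O(N)$ |
| Shaw et al. [2] | $\widetilde O(N^{5/2}\tau^{3/2}/\varepsilon^{3/2})$ | $\widetilde O(N)$ |
| Tong et al. [3] | $\widetilde O(N\tau/\varepsilon)$ | $\widetilde O(N)$ |
| Result 3, every $t$ | $\widetilde O(\sqrt N\tau^{3/2}/\varepsilon)$ | $\widetilde O(\tau)$ |
| Result 3, averaged over $t$ | $\widetilde O(\tau^2/\varepsilon)$ | $\widetilde O(\tau)$ |

Up to logarithms, Result 3(a) improves the best earlier bound by a factor $\sqrt{N/\tau}$ in gates and $N/\tau$ in qubits. It matches that bound when $N\le\tau$.

On constant factors, the closest recent work is that of Kan et al. [7]. They use link registers with a field cutoff that grows at least linearly in time and is at least 80 at $wt=10$. Our error bound involves instead a root-mean-square field $\Lambda\le5$, which does not grow with time. We have not evaluated their circuits on this benchmark and claim no numerical ratio against them.

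Part (b) also shows a limitation of the benchmark. Its proof implies that $|G_N(t)|\le\varepsilon$ except on a fraction $\widetilde O(\kappa\sqrt{\tau/N})$ of times. At a typical time on a long chain, the algorithm therefore certifies that the amplitude is small. At the remaining times it computes the value at the cost in (a). Neither part gives an exponentially small amplitude to relative accuracy.

## 5 Conclusion

We have shown that the vacuum persistence amplitude can be estimated with a gate count sublinear in $N$ and a qubit count polylogarithmic in $N$ at fixed time. We have also shown that eliminating the gauge field costs only logarithmic factors in the gate count for time evolution. An explicit circuit reduces the benchmark of Ref. [10] by a factor of about 280.

Two questions remain. First, we have not optimized the constants in Result 3, so we do not know the size at which it overtakes Result 4. Second, its worst case comes from times at which the state returns locally to the vacuum. A lower bound on $\alpha$ that excluded such returns after the initial decay would make the cost polylogarithmic in $N$ at all later times.

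## Appendix A: Subroutines and error bounds

### A.1 Cutting a bond

*Proof of Lemma 1.* The unitary $V=W_{S\setminus c}^\dagger W_S$ is generated by $W_{S\setminus c}(s)^\dagger h_c(s)W_{S\setminus c}(s)$. The unitary $V_c$ has the same generator with $P$ in place of $S$. Hence $\|V-V_c\|$ is at most the time integral of the norm of the difference of these generators.

Fix $s$. For $d\ge0$, let $S_d=\{n\in S:1\le|n-c|\le d\}$ and $K_d(u)=\sum_{n\in S_d}h_n(u)$. For $0\le u\le s$, define

$$O_d(u)=W_{S_d}(u)W_{S_d}(s)^\dagger\,h_c(s)\,W_{S_d}(s)W_{S_d}(u)^\dagger,\qquad O_{-1}=0.$$

Then $\partial_uO_d=-i[K_d,O_d]$ and $O_d(s)=h_c(s)$. Put $\Delta_d=O_d-O_{d-1}$. For $d\ge1$, we have $\Delta_d(s)=0$ and

$$\partial_u\Delta_d=-i[K_d,\Delta_d]-i[K_d-K_{d-1},O_{d-1}].$$

The operator $K_d-K_{d-1}$ has norm at most $2w$. By Eq. (6) it commutes with $O_{d-2}$, so $O_{d-1}$ can be replaced by $\Delta_{d-1}$ in the last term. The first term generates a norm-preserving flow, and therefore

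$$\|\Delta_d(u)\|\le4w\int_u^s\|\Delta_{d-1}(u')\|\,du'.$$

Since $\|\Delta_0\|=w$, induction gives $\|\Delta_d(0)\|\le w(4ws)^d/d!$. The two generators differ by $\sum_{d>\rho}\Delta_d(0)$. Integrating over $s$ gives

$$\|V-V_c\|\le\frac14\sum_{d\ge\rho+2}\frac{(4wt)^d}{d!}\le e^{-\rho}\sum_{d\ge0}\frac{(4ewt)^d}{d!}\le e^{11wt-\rho}.\qquad\blacksquare$$

### A.2 Powers of the transfer matrix

*Proof of Lemma 2.* Let $\sigma=\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $M$. Put $B=M^k$ and $R=\operatorname{tr}B$, so that $|R|\le1$.

The projector $P_-=(I-\mathrm{SWAP})/2$ commutes with $M\otimes M$. On its range, $M\otimes M$ has singular values $\sigma_i\sigma_{i'}$ with $i<i'$. Thus

$$\|(M\otimes M)P_-\|_1=\frac{(\sum_i\sigma_i)^2-\sum_i\sigma_i^2}{2}\le\frac{1-\sigma^2}2.$$

The partial trace satisfies $\operatorname{tr}_2[(B\otimes B)\mathrm{SWAP}]=B^2$, which gives

$$RB-B^2=2\operatorname{tr}_2\big[((M\otimes M)P_-)^k\big].$$

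The trace norm is submultiplicative and does not increase under a partial trace. Hence $\|B^2-RB\|\le2^{1-k}(1-\sigma^2)^k$. Finally,

$$B^{j+1}-R^jB=\sum_{i=0}^{j-1}R^{j-1-i}B^i(B^2-RB).$$

Since $\|B^i\|\le\sigma^{ki}\le\sigma^{2i}$, the norm of this sum is at most $2^{1-k}(1-\sigma^2)\sum_{i<j}\sigma^{2i}\le2^{1-k}$. $\blacksquare$

### A.3 Returns to the vacuum

**Lemma 3 (Returns are rare).** *Let $N\ge2\ell$, $k\ge2$, $t_{\max}\ge1/w$ and $\xi=Ne^{11wt_{\max}-\ell/2}$. For every $z>0$, the fraction of times $t\in[0,t_{\max}]$ with $\alpha(t)\le z$ is at most $50\kappa(z+\xi)$.*

*Proof.* Consider a chain of $2\ell$ sites, which has two patches and one bulk cell. Let $\Pi$ project onto $L_n=0$ for all $c_0\le n\le c_1$. This projector commutes with $D$ and with the evolutions of the end cells. The argument of Sec. 3.3 gives

$$\|\Pi\widetilde W|\mathrm{vac}\rangle\|=\|\Phi\Psi\Phi\|_2\ge\big|\operatorname{tr}[\Psi(\Phi\Psi\Phi)M^{k-2}]\big|=\cos\alpha.$$

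By Eq. (8), the state $\psi(t)=e^{-iHt}|\mathrm{vac}\rangle$ therefore satisfies

$$\|(1-\Pi)\psi(t)\|\le\alpha(t)+\xi. \tag{14}$$

We next show that hopping drives any state out of the range of $\Pi$. Fix a bond $c_0<n<c_1$ and let $P$ project onto $L_n\ne0$. The operator $H'=H-h_n$ commutes with $P$. With $h'(u)=e^{iH'u}h_ne^{-iH'u}$, the Dyson expansion gives

$$\Big\|e^{iH's}e^{-iHs}-1+i\int_0^sh'(u)\,du\Big\|\le\frac{w^2s^2}2.$$

The operator $h'(u)$ is $h_n(u)$ conjugated by the interaction-picture evolution of all other bonds. Only two of those bonds fail to commute with it, so $\|h'(u)-h_n(u)\|\le4w^2u$.

On the range of $\Pi$, the hop changes $D$ by at most $3J+2m$. Hence $\|(h_n(u)-h_n)\Pi\|\le w(3J+2m)u$. We also have $P\Pi=0$, $Ph_n\Pi=h_n\Pi$ and $\|h_n\Pi\psi\|=w\|\Pi\psi\|$. For $0\le s\le s_0:=1/(5\kappa w)$, these facts give

$$\|Pe^{-iHs}\Pi\psi\|\ge\Big[ws-\frac{ws^2}2(5w+3J+2m)\Big]\|\Pi\psi\|\ge\frac{ws}2\|\Pi\psi\|.$$

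Suppose that $\alpha\le z$ at both $t$ and $t+s$, where $s\le s_0$, and put $\beta=z+\xi$. Since $P\le1-\Pi$, Eq. (14) implies

$$\beta\ge\|P\psi(t+s)\|\ge\frac{ws}2(1-\beta)-\beta.$$

As $ws\le1$, it follows that $ws\le5\beta$. The times with $\alpha\le z$ thus have measure at most $5\beta/w$ in any window of length $s_0$. At most $2t_{\max}/s_0$ such windows cover $[0,t_{\max}]$, which proves the claim. $\blacksquare$

### A.4 Product formula

We apply the error representation of Ref. [18] to the evolving state. We control the field by energy conservation, an idea used in other settings in Ref. [19].

Let $U_2(s)=e^{-iKs/2}e^{-iDs}e^{-iKs/2}$, and split $K=K_{\rm e}+K_{\rm o}$ into even and odd bonds. After merging neighbouring factors, $U_2(\delta)^r$ contains $r+1$ exponentials of $K$. Replace each by $\nu$ symmetric second-order steps for $K_{\rm e}+K_{\rm o}$, and call the result $U_{\rm PF}$.

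**Lemma 4 (Error on the vacuum).** *In the setting of Result 4, $\|(U_{\rm PF}-e^{-iHt})|\mathrm{vac}\rangle\|\le\varepsilon_{\rm PF}$.*

*Proof.* All states below have zero total charge, so $|L_n|\le N/4$.

*Error of one step.* Differentiation gives $i\,\partial_sU_2-HU_2=e^{-iKs/2}F(s)e^{-iDs}e^{-iKs/2}$, where

$$F(s)=\tfrac12\big(e^{-iDs}Ke^{iDs}-K\big)+D-e^{iKs/2}De^{-iKs/2}.$$

We have $F(0)=F'(0)=0$. Taylor's formula with integral remainder then yields

$$\|(U_2(\delta)-e^{-iH\delta})\psi\|\le\frac{\delta^3}{12}\sup_\varphi\|[D,[D,K]]\varphi\|+\frac{\delta^3}{24}\sup_\varphi\|[K,[K,D]]\varphi\|. \tag{15}$$

Here $\varphi$ is obtained from $\psi$ by evolutions under $D$ and by evolutions under $K$ of total duration at most $\delta$. By telescoping, the total error is at most the sum of these errors over the *exact* states $\psi=\psi(i\delta)$, $0\le i<r$.

*Size of the field.* Under the Jordan–Wigner transformation, $K$ and $L_n$ are fermion bilinears up to constants. A bilinear with a traceless Hermitian single-particle matrix has norm equal to half the trace norm of that matrix. For $K$, the Frobenius norm of the matrix is at most $w\sqrt{2N}$, so $\|K\|\le wN/\sqrt2$.

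Let $\mathcal E=\sum_nE_n^2$. The diagonal operators satisfy $0\le J\mathcal E\le D$, and $\|H\psi\|$ is conserved. Hence

$$J\|\mathcal E\psi\|\le\|H|\mathrm{vac}\rangle\|+\|K\|\le JN/4+w\sqrt N+wN/\sqrt2.$$

A hop changes $E_n^2$ by at most $N/2$, so $\|[K,\mathcal E]\|\le wN^2/2$ in the neutral sector. Equation (11) and the Cauchy–Schwarz inequality now give

$$\|\mathcal E\varphi\|\le N\Lambda^2,\qquad \sum_n\|E_n\varphi\|\le N\Lambda. \tag{16}$$

*The commutator $[K,[K,D]]$.* Put $u_n=[K,L_n]$ and $v_n=[K,u_n]$, so that $\|u_n\|=w$. The single-particle matrix of $v_n$ consists of the block $w^2\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$ on the sites $(n,n+2)$ and its negative on $(n+1,n-1)$. Sites outside the chain are omitted. Thus $\|v_n\|\le2\sqrt2w^2$ and $\|[E_n,v_n]\|\le2w^2$. We also have

$$[K,[K,E_n^2]]=2u_n^2+[E_n,v_n]+2v_nE_n.$$

Equations (2) and (16) then give

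$$\|[K,[K,D]]\varphi\|\le Nw^2\big[4J+4\sqrt2(J\Lambda+m)\big]\le2\sqrt2Nw^2\Omega.$$

*The commutator $[D,[D,K]]$.* This equals $\sum_nh_n\omega_n^2$. Here $\omega_n$ is the diagonal operator giving the modulus of the change in $D$ under the hop, and it is zero where no hop is possible. It satisfies $\omega_n\le2J|E_n|+J+2m$.

For bonds of one parity, all the operators $h_n$ and $\omega_n$ commute. The contribution of that parity is therefore at most $w\|\sum\omega_n^2\varphi\|$, with the sum restricted to it. Commuting positive operators satisfy $\|O_1\varphi\|+\|O_2\varphi\|\le\sqrt2\|(O_1+O_2)\varphi\|$. Hence

$$\|[D,[D,K]]\varphi\|\le\sqrt2\,w\Big\|\big(2J\sqrt{\mathcal E}+(J+2m)\sqrt N\big)^2\varphi\Big\|\le\sqrt2\,Nw\Omega^2,$$

where the last step expands the square and uses Eq. (16). Inserting both commutator bounds into Eq. (15) gives the first term of $\varepsilon_{\rm PF}$.

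*Splitting the hopping.* Both double commutators of $K_{\rm e}$ and $K_{\rm o}$ have single-particle norm at most $4w^3$, and hence many-body norm at most $2Nw^3$. The operator-norm version of Eq. (15) bounds the total error of this splitting by $t(\delta/\nu)^2\cdot2Nw^3/8$. This is the second term. $\blacksquare$

### A.5 Amplitude estimation with a fixed number of calls

We use the sine window and directional control, as in Ref. [20], with a random offset, as in Ref. [21].

**Lemma 5.** *With 510 calls to $U$ or $U^\dagger$, one can estimate $|\langle\mathrm{vac}|U|\mathrm{vac}\rangle|$ within $\pi/512$ with probability at least $0.952$.*

*Proof.* Write the amplitude as $\cos\alpha$. Let $R_{\rm vac}=2|\mathrm{vac}\rangle\langle\mathrm{vac}|-I$ and $Q=UR_{\rm vac}U^\dagger R_{\rm vac}$. The vacuum is a superposition of eigenvectors of $Q$ with phases $\pm2\alpha$.

Put $\beta=\pi/512$, prepare a control register in the state $\frac1{16}\sum_{|y|\le255}\cos(\beta y)|y\rangle$, and apply $Q^y$ to the vacuum. Since $Q^{-y}|\mathrm{vac}\rangle=R_{\rm vac}Q^y|\mathrm{vac}\rangle$, this takes 255 iterations. The reflections in iteration $i$ are conditioned on $i\le|y|$, and a final reflection is conditioned on $y<0$.

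Measure the control register in the Fourier basis with a uniformly random offset. The error $\Delta\in[-\pi,\pi]$ of the measured eigenphase has density

$$\frac{\beta}{\pi^2}\,\frac{\sin^2\!\beta\,\cos^2(256\Delta)}{(\cos\beta-\cos\Delta)^2}.$$

Bound $\cos^2(256\Delta)$ by one and integrate. With $\gamma=1+2\cos\beta$, this gives

$$\Pr[|\Delta|>2\beta]\le\frac{2\beta\cot\beta}{\pi^2}\Big(1+\frac1\gamma-\ln\gamma\Big)<0.048.$$

If the measured phase is $\vartheta$, output $|\cos(\vartheta/2)|$. Its error is at most $|\Delta|/2$. $\blacksquare$

## Appendix B: Resource estimates

### B.1 Hamiltonian simulation

*Proof of Result 1.* Divide $t>0$ into $r=\lceil wt\rceil$ slices of length $t'\le1/w$. In each slice, $e^{-iHt'}=e^{-iDt'}W^{(N)}(t')$. Choose $\ell=O(\lambda)$ so that the error in Eq. (8) is at most $\varepsilon/2r$.

The operator $\widetilde W$ is a product of $O(N)$ operators $W_S$ or their inverses, each on an interval of $O(\lambda)$ sites. With the incoming flux held in the register, Eq. (7) acts on $O(\lambda)$ qubits.

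Apply Sec. 2.2 with $H_0=\sum_{n\in S}D_n$ and $H_1=\sum_{n\in S}h_n$. The operator $H_0$ is a quadratic polynomial in $O(\lambda)$ bits, with norm $O((J+m)N^3)$. Its controlled evolution therefore takes $O(\lambda^2)$ controlled phase gates. The operator $H_1$ is a sum of $O(\lambda)$ Pauli operators, with $\alpha_1t'=O(\lambda)$.

Each $W_S$ thus costs $\mathrm{poly}(\lambda)$ Clifford+T gates and $O(\lambda)$ ancillas, for any error that is inverse polynomial in $Nr/\varepsilon$. This also makes the leakage from the clean ancilla state inverse polynomially small, so the ancillas can be reused.

By Eq. (2), $e^{-iDt'}$ is a product of $N$ phases that are at most quadratic in the flux register. One slice therefore needs three sweeps of the register: one for the patches, one for the cells and one for $D$. Each sweep makes $O(N)$ moves of cost $O(\log N)$. There are $O(Nr)$ components in total, and we choose their errors to sum to at most $\varepsilon/2$. $\blacksquare$

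### B.2 Finite-size formula

*Proof of Result 2.* Since $N\equiv N_0\pmod\ell$, Eq. (10) holds for both chains with the same $x$, $y$ and $M$. The short chain has $p_0\ge k$ bulk cells, and the long chain has $p_0+jk$. Hence

$$\widetilde A_N-\widetilde A_{N_0}R^j=x^\dagger M^{p_0-k}\big(M^{k(j+1)}-R^jM^k\big)y.$$

By Lemma 2, this has modulus at most $2^{1-k}$. Since $|R|\le1$, applying Eq. (8) to each chain adds at most $2\xi$. $\blacksquare$

### B.3 Vacuum persistence amplitude

*Proof of Result 3.* If the algorithm stops in step 2, then $N=\widetilde O(\tau)$. Its cost $\widetilde O(N\tau/\varepsilon)$ on $O(N+\lambda)$ qubits satisfies both claims. Otherwise $j\ge1$ and $N\ge\ell\ge\tau$.

*Correctness.* The choices in step 1 give $2^{1-k}\le\varepsilon/4$ and $\xi\le\varepsilon/8N$. The error in Eq. (5) is therefore at most $\varepsilon/2$. If all estimates succeed, the two factors in step 5 lie in $[0,1]$ and each has error at most $\varepsilon/4$. The output then has error at most $\varepsilon$.

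The slope of $\cos^j$ satisfies

$$\Big(\frac{d}{d\alpha}\cos^j\alpha\Big)^2=j\cdot j(\cos^2\alpha)^{j-1}\sin^2\alpha\le j,$$

because the second factor is a binomial probability. Step 4 therefore always stops once $\eta\le\varepsilon/(8\sqrt j)$, after $O(\lambda)$ rounds. We choose the numbers of repetitions and the circuit accuracies so that the total failure probability is at most $1/(20N)$. This costs only powers of $\lambda$.

*Part (a).* By Result 1, with one more sweep for $e^{iDt}$, each operator $W^{(n)}$ in Eq. (3) costs $\widetilde O(\ell\tau)$ gates. We implement each $\Pi_0$ by computing the middle flux, flipping a flag qubit if it is nonzero, and uncomputing the flux.

Equation (4) is then the all-zero amplitude of a circuit with $\widetilde O(k\ell\tau)=\widetilde O(\tau^2)$ gates on $O(k\ell+\lambda)=\widetilde O(\tau)$ qubits. The same bounds hold for the chain of $N_0$ sites. Step 3 makes $\widetilde O(1/\varepsilon)$ calls, and step 4 makes at most $\widetilde O(\sqrt j/\varepsilon)$. Since $j\le N/\tau$, part (a) follows.

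*Part (b).* Put $\alpha_*=\sqrt{8\ln(4/\varepsilon)/j}$, which is at least $\xi$. Suppose that $\alpha\ge\alpha_*$ and that all estimates succeed. Once $\eta\le\alpha/4$, the interval in step 4 lies in $[\alpha/2,\pi/2]$. There, $\cos^j$ is at most $e^{-j\alpha^2/8}\le\varepsilon/4$. Step 4 thus stops after $\widetilde O(1/\alpha)$ calls.

The average number of calls in step 4 has three contributions.

- By Lemma 3, each dyadic range $z\le\alpha\le2z$ with $z\ge\alpha_*$ covers a fraction at most $150\kappa z$ of times. It contributes $\widetilde O(\kappa)$, and there are $O(\log N)$ such ranges.
- The range $\alpha<\alpha_*$ covers a fraction at most $100\kappa\alpha_*$. It contributes $\widetilde O(\kappa\alpha_*\sqrt j/\varepsilon)=\widetilde O(\kappa/\varepsilon)$.
- Runs with a failed estimate contribute $\widetilde O(\sqrt j/(N\varepsilon))$.

Adding step 3 and multiplying by the cost $\widetilde O(\tau^2)$ per call proves (b). $\blacksquare$

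For $\alpha\ge\alpha_*$, Eq. (5) also gives $|G_N(t)|\le\varepsilon$. Since $j\ge N/(4k\ell)$, this proves the statement about typical times in Sec. 4.3.

### B.4 Explicit T count

*Proof of Result 4.* Apply Lemma 5 to $U_{\rm PF}$. By Lemma 4, the error is at most $0.0038+\pi/512<0.01$.

We use the following standard costs. A temporary AND takes 4 T gates and is erased without T gates. An $s$-bit modular addition takes $s-1$ ANDs. A layer of at most $N$ equal-angle $Z$ rotations takes at most $N-1$ ANDs and $b+1$ rotations, by computing the Hamming weight [22]. A rotation with error $\eta$ takes at most $4\log_2(1/\eta)+11$ T gates [23].

*Electric term.* For $\theta=\pi$, we have $E_n^2=2B_n+1/4$, where $B_n=L_n(L_n+1)/2$ satisfies $0\le B_n<N^2/16$. We sweep three registers along the chain. They hold $L_n$, $B_n$ and $\sum_{i\le n}B_i$, in $b$, $2b-4$ and $3b-4$ bits respectively. The work at each site is as follows.

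- Updating $L$ takes $b-1$ ANDs.
- If $L$ increases, its new value is added to $B$. If it decreases, its old value is subtracted. The parity of the site fixes which case can occur, so this takes $b$ ANDs for the control and $2b-5$ for the addition.
- Updating the sum takes $3b-5$ ANDs.

We then rotate the bits of the sum and reverse the sweep. The cost is at most $8N(7b-11)$ T gates and $3b-4$ rotations.

*Hopping and mass terms.* Each exponential of $K$ consists of $2\nu+1$ layers, and the mass term adds one more. Each layer is Clifford-equivalent to at most $N$ equal-angle $Z$ rotations. These layers cost at most $8N(\nu+1)$ T gates and $(2\nu+2)(b+1)$ rotations.

*Total.* One call to $U_{\rm PF}$ consists of at most $r+1$ steps, each with at most $8N(7b+\nu-10)$ T gates and $n_{\rm rot}$ rotations.

Besides its 510 calls, Lemma 5 uses 511 conditional reflections, which cost at most $511(4N+50)$ T gates including the comparisons. The nine-qubit window state and Fourier measurement take fewer than 700 rotations. For $r\ge20$, these costs are below the allowance for two further calls, which gives the factor 512 in Eq. (13).

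We synthesize each rotation to error $10^{-3}/[512(r+1)n_{\rm rot}]$, using at most $c_{\rm rot}$ T gates. This changes the output distribution by at most $10^{-3}$ in total variation, so the success probability is at least $0.951$. The Hamming weights and reflections share $N$ ancillas, and all other registers take $O(\log N)$ qubits. $\blacksquare$
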